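\documentclass[letterpaper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\e{\varepsilon}
\def\bP{{\bf P}}
\def\bQ{{\bf Q}}
\def\cC{{\mathcal C}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{A short proof of Schinzel's Hypothesis on average\\ with prescribed Legendre symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Skorobogatov and Sofos that 100\% of Schinzel
$n$-tuples of integer polynomials simultaneously take prime values with prescribed mutual
Legendre symbols. The congruence conditions and the upper and lower bounds of their theorem
are all retained. The argument involves no singular series, exponential sums or large sieve.
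Its only non-elementary ingredient is the Siegel--Walfisz theorem.
\end{abstract}

\section*{Introduction}

Skorobogatov and Sofos showed that almost every $n$-tuple of integer polynomials with no local
obstruction represents an $n$-tuple of primes \cite[Thm.~1.2]{SS23}. They later proved that one
can also prescribe the Legendre symbols of these primes and control their size
\cite[Thm.~1.1]{SS24}, and deduced results on rational points of conic and quadric bundles.
In this note we reprove the stronger theorem in full, using no result from either paper.

The original proof passes through the Bateman--Horn asymptotic on average
\cite[Thm.~1.9]{SS23}, which rests on exponential sums with the M\"obius function and on the
calculation of several moments involving the singular series. One then needs a lower bound for
the singular series, the positive density of Schinzel $n$-tuples, and a separate estimate for
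sums twisted by Legendre symbols, obtained from Heath-Brown's quadratic large sieve \cite{HB}.
The closest earlier simplification is due to Browning, Sofos and Ter\"av\"ainen
\cite[\S 2]{BST}. They vary just two coefficients of a polynomial, and remark that this would
reduce \cite[Thm.~1.9]{SS23} to the prime number theorem in short intervals and arithmetic
progressions. (They also report a similar argument in an unpublished note of Granville, which
we have not seen.) This shortens the proof of the asymptotic but leaves the subsequent steps in
place. Refinements of the asymptotic can be found in \cite{Bo,KWX,So}.

We take the second moment method from \cite{SS23} and the use of two coefficients from
\cite{BST}, but bypass the asymptotic and the steps that follow it. Three observations make
this possible. First, if the polynomials and their argument are confined to residue classes
modulo a product of small primes, as in the $W$-trick of Green and Tao \cite{GT}, then successes
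at different arguments are nearly pairwise independent, so no singular series arises.
Secondly, adding multiples of $t-m'$ to the polynomials fixes their values at $m'$ and moves
their values at $m$ along arithmetic progressions. Thus both moments, with the Legendre symbols
included, follow from one count in a product of progressions. Thirdly, a tuple that represents
large primes is automatically Schinzel, so the density of Schinzel $n$-tuples is not needed.

In the first section we state the result, see Theorem \ref{main}, and carry out the count in a
product of progressions, see Proposition \ref{count}. In the second section we deduce the
theorem.

\section{Primes with prescribed Legendre symbols}

Let $\bP=(P_1,\ldots,P_n)$ be a tuple of non-constant polynomials in $\Z[t]$ with positive
leading coefficients. It is a {\em Schinzel $n$-tuple} if there is no prime $\ell$ for which
$P_1\cdots P_n$ vanishes at every point of $\F_\ell$. Its {\em height} $|\bP|$ is the largest
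absolute value of a coefficient of one of the $P_i$. A property holds for 100\% of a set of
tuples if, among the members of height at most $H$, the proportion having this property tends
to $1$ as $H\to\infty$.

Our goal is the following statement, which is \cite[Thm.~1.1]{SS24}.

\begin{theo}\label{main}
Let $d_1,\ldots,d_n$ and $M$ be positive integers, let $\e>0$, and choose signs
$\sigma_{ij}=\pm1$ for $1\leq i<j\leq n$. Suppose that $m_0\in\Z/M$ and
$\bQ\in((\Z/M)[t])^n$ are such that each $Q_i$ has degree at most $d_i$ and each $Q_i(m_0)$ is a
unit in $\Z/M$. Consider the Schinzel $n$-tuples $\bP\equiv\bQ\bmod M$ with $\deg(P_i)=d_i$ for
all $i$. For $100\%$ of them one can find a positive integer $m$ such that
\begin{align}
&P_i(m)>|\bP|(\log|\bP|)^{\e/2}\ \text{ for } i=1,\ldots,n, \label{c1}\\
&m\leq(\log|\bP|)^{n+\e}, \label{c2}\\
&m\equiv m_0\bmod M, \label{c3}\\
&\text{the numbers } P_i(m)\text{ are pairwise different primes}, \label{c4}\\
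&\leg{P_i(m)}{P_j(m)}=\sigma_{ij}\ \text{ whenever } i<j. \label{c5}
\end{align}
\end{theo}

The data of the theorem are fixed from now on. Implied constants, and the rate of decay of
each $o(1)$, depend only on these data unless we say otherwise. Write $d=d_1+\ldots+d_n$ and
$r=n(n-1)/2$. Call $(p_1,\ldots,p_n)$ {\em good} if the $p_i$ are odd primes and
$\leg{p_i}{p_j}=\sigma_{ij}$ for all $i<j$. The entries of a good tuple are distinct, because
$\leg{p}{p}=0$.

\subsection*{Products of sets of primes}

Estimates of the following kind go back to Heilbronn \cite{He}. The proof by H\"older's
inequality is a known one, cf.~\cite[Lemma 2]{FI}, and we include it for completeness.

\begin{lem}\label{bil}
If $A$ and $A'$ are sets of odd primes not exceeding $N$, then
$$S:=\sum_{p\in A}\sum_{\ell\in A'}\leg{p}{\ell}\ll N^{11/6}.$$
\end{lem}
{\em Proof.} Let $\beta_\ell$ be the sign of $\sum_{p\in A}\leg{p}{\ell}$. An integer is an
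ordered product of three primes in at most six ways, so H\"older's inequality gives
$$|S|^3\leq N^2\sum_{\ell\in A'}\beta_\ell\bigg(\sum_{p\in A}\leg{p}{\ell}\bigg)^3
\leq 6N^2\sum_{k\leq N^3}\bigg|\sum_{\ell\in A'}\beta_\ell\leg{k}{\ell}\bigg|.$$
By the Cauchy--Schwarz inequality,
$$S^6\leq 36N^7\sum_{\ell,\ell'\in A'}\bigg|\sum_{k\leq N^3}\leg{k}{\ell}\leg{k}{\ell'}\bigg|.$$
For $\ell=\ell'$ the inner sum is at most $N^3$. For $\ell\neq\ell'$ we are summing a
non-principal character modulo $\ell\ell'$, so the inner sum has absolute value at most
$\ell\ell'\leq N^2$. Hence $S^6\leq 72N^{11}$. \hfill$\Box$

\medskip

The next lemma follows by the usual counting argument for quasirandom graphs, cf.~\cite{CGW}.

\begin{lem}\label{sym}
If $A_1,\ldots,A_n$ are sets of odd primes not exceeding $N$, then
$A=A_1\times\ldots\times A_n$ contains $2^{-r}\#A+O(N^{n-1/6})$ good tuples.
\end{lem}
{\em Proof.} Impose the $r$ conditions on Legendre symbols one at a time. Let $T\subset A$ be the
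set defined by the conditions imposed so far, and let $\leg{p_i}{p_j}=\sigma_{ij}$ be the next
one. The number of elements of $T$ that satisfy it is
$$\frac{\#T}{2}+\frac{\sigma_{ij}}{2}\sum_{(p_1,\ldots,p_n)\in T}\leg{p_i}{p_j}+O(N^{n-1}),$$
where the error accounts for $p_i=p_j$. No earlier condition involves both $p_i$ and $p_j$.
Thus, once the other $n-2$ coordinates are fixed, $(p_i,p_j)$ ranges over a product of two
sets. By Lemma \ref{bil} the sum is $O(N^{n-2+11/6})$, so each condition halves the count up to
$O(N^{n-1/6})$. \hfill$\Box$

\subsection*{Products of arithmetic progressions}

We use the Siegel--Walfisz theorem in the following form, see \cite[\S 11.3]{MV}.

\begin{prop}[Siegel--Walfisz]\label{SW}
Let $B,C>0$. For $y\geq2$, $1\leq q\leq(\log y)^C$ and $\gcd(a,q)=1$ we have
$$\sum_{\substack{p\leq y,\ p\ {\rm prime}\\ p\equiv a\bmod q}}\log p
=\frac{y}{\varphi(q)}+O_{B,C}\left(\frac{y}{(\log y)^B}\right).$$
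\end{prop}

For large $H$ we set
$$L=\log H,\qquad x=L^{n+\e/2},\qquad N=(3x)^dH,\qquad w=\frac{\e}{8}\log L,$$
$$W=M\prod_{\substack{\ell\leq w,\ \ell\nmid M\\ \ell\ {\rm prime}}}\ell,\qquad\qquad
\rho=2^{-r}\left(\frac{W}{\varphi(W)L}\right)^n.$$
The product of the primes up to $w$ is at most $4^w$, so that
\begin{equation}\label{sizes}
W\ll L^{\e/4},\qquad N=HL^{O(1)},\qquad \rho\gg L^{-n}.
\end{equation}
We write $O(XL^{-\infty})$ for a quantity which is $O_B(XL^{-B})$ for every $B>0$.

\begin{prop}\label{count}
Let $k\leq x$ be a positive integer, and let $A_1,\ldots,A_n\subset\Z\cap[H,N]$ be arithmetic
progressions with common difference $q=Wk$. If all their terms are coprime to $q$, then the
number of good tuples in $A=A_1\times\ldots\times A_n$ is
$$(1+o(1))\,\rho\,\#A+O(H^nL^{-\infty}).$$
Otherwise $A$ contains no good tuple.
\end{prop}
{\em Proof.} If one term of $A_i$ has a common factor with $q$, then so do all its terms, and
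none of them is prime since $q<H$. In the coprime case, Proposition \ref{SW} applied at the two
ends of $A_i$ gives
$$\sum_{p\in A_i,\ p\ {\rm prime}}\log p=\frac{q}{\varphi(q)}\,\#A_i+O(HL^{-\infty}).$$
Here $\log p=(1+o(1))L$. The primes dividing $k$ but not $W$ are greater than $w$, so there are
at most $\log x/\log w=o(w)$ of them. Therefore
$$\frac{q}{\varphi(q)}=\frac{W}{\varphi(W)}\prod_{\ell\mid k,\ \ell\nmid W}
\left(1-\frac1\ell\right)^{-1}=(1+o(1))\frac{W}{\varphi(W)}.$$
Thus $A_i$ contains $(1+o(1))\frac{W}{\varphi(W)L}\#A_i+O(HL^{-\infty})$ primes. Now apply
Lemma \ref{sym} to these $n$ sets of primes, noting that
$N^{n-1/6}=O(H^nL^{-\infty})$. \hfill$\Box$

\section{Random polynomials in a residue class}

Consider the residue classes modulo $W$ of tuples $\bP$ with $\deg(P_i)\leq d_i$. We call such a
class $\cC$ {\em admissible} if it reduces to $\bQ$ modulo $M$ and there is an integer
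$m_1\equiv m_0\bmod M$ such that $P_1(m_1)\cdots P_n(m_1)$ is coprime to $W$ for $\bP\in\cC$.
For example, the class equal to $\bQ$ modulo $M$ and to $(1,\ldots,1)$ modulo $W/M$ is
admissible. By the Chinese remainder theorem, every Schinzel $n$-tuple considered in Theorem
\ref{main} lies in an admissible class.

Let $\cC(H)$ be the set of $\bP\in\cC$ with $|\bP|\leq H$ such that each $P_i$ has degree $d_i$
and positive leading coefficient.

\medskip

\noindent{\em Proof of Theorem} \ref{main}. We show, uniformly in the admissible class $\cC$,
that a proportion $1-o(1)$ of the elements of $\cC(H)$ are Schinzel $n$-tuples satisfying
(\ref{c1})--(\ref{c5}) for some $m$. The theorem then follows by summing over $\cC$.

Fix $\cC$ and $m_1$. Let $\Omega\subset\cC(H)$ consist of the tuples all of whose leading
coefficients are at least $HL^{-1/2}$. Let $I$ be the set of integers $m\equiv m_1\bmod W$ in
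$(x,2x]$. By (\ref{sizes}) we have
\begin{equation}\label{omega}
\#\Omega\sim\#\cC(H)\sim2^d(H/W)^{d+n},\qquad\lambda:=\rho\,\#I\gg L^{\e/4}.
\end{equation}
If $H$ is large, $\bP\in\Omega$ and $m\in I$, then
$$HL^{\e/2}<Hm^{d_i-1}(mL^{-1/2}-2)\leq P_i(m)\leq H(m+1)^{d_i}\leq N$$
and $m\leq(L/2)^{n+\e}\leq(\log|\bP|)^{n+\e}$. Thus (\ref{c1}), (\ref{c2}) and (\ref{c3}) hold
automatically, and all five conditions hold on the set
$$E_m=\{\bP\in\Omega:(P_1(m),\ldots,P_n(m))\text{ is good}\}.$$

\begin{lem}\label{pair}
Uniformly for distinct $m,m'\in I$ we have
$$\#E_m=(1+o(1))\,\rho\,\#\Omega,\qquad\#(E_m\cap E_{m'})\leq(1+o(1))\,\rho^2\,\#\Omega.$$
\end{lem}
{\em Proof.} Let $D(t)$ be either $1$ or $t-m'$. Partition $\Omega$ into {\em slices}, placing
$\bP$ and $\bP'$ in the same slice when each $P_i-P_i'$ is an integer multiple of $WD$. Since
$\Omega$ is the intersection of $\cC$ with a box, and $\deg(D)\leq d_i$, every slice has the form
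$$\{(P_1+k_1WD,\ldots,P_n+k_nWD):\ k_1\in J_1,\ldots,k_n\in J_n\},$$
where the $J_i$ are intervals of integers. Evaluation at $m$ maps it bijectively onto a product of
$n$ arithmetic progressions in $[H,N]$ with common difference $W|D(m)|$. As
$1\leq|D(m)|\leq x$, Proposition \ref{count} counts the elements of $E_m$ in each slice.

For $D=1$ a slice is determined by the $d$ coefficients of positive degree. For $D=t-m'$ it is
determined by the $d-n$ coefficients of degree at least $2$ and the $n$ values
$P_i(m')\in[H,N]$, because a polynomial in $W\Z[t]$ of degree at most $1$ that vanishes at $m'$ is
an integer multiple of $WD$. In both cases there are at most $H^dL^{O(1)}$ slices. Hence the terms
$O(H^nL^{-\infty})$ in Proposition \ref{count} add up to $O(H^{d+n}L^{-\infty})$. By
(\ref{sizes}) and (\ref{omega}) this is both $o(\rho\,\#\Omega)$ and $o(\rho^2\,\#\Omega)$.

Take $D=1$. The values $P_i(m)$ are coprime to $W$ by the choice of $m_1$, so summing over all
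slices gives the first formula.

Take $D=t-m'$. The values $P_i(m')$ are constant on each slice, so $E_{m'}$ is a union of slices.
Summing over these slices gives
$$\#(E_m\cap E_{m'})\leq(1+o(1))\,\rho\,\#E_{m'}+o(\rho^2\,\#\Omega),$$
and the second formula follows from the first. \hfill$\Box$

\medskip

We return to Theorem \ref{main}. Let $E=\bigcup_{m\in I}E_m$. As in the inequality of Chung and
Erd\H{o}s \cite{CE}, apply Cauchy--Schwarz to the sum of the indicator functions of the $E_m$,
which is supported on $E$. Together with Lemma \ref{pair} this gives
$$\#E\geq\frac{\big(\sum_{m\in I}\#E_m\big)^2}{\sum_{m,m'\in I}\#(E_m\cap E_{m'})}
\geq(1-o(1))\,\frac{\lambda^2}{\lambda+\lambda^2}\,\#\Omega.$$
By (\ref{omega}) the right hand side is $(1-o(1))\,\#\cC(H)$, and all our estimates are uniform
in $\cC$.

It remains to check that every $\bP\in E_m$ is a Schinzel $n$-tuple. A prime $\ell\leq H$ does not
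divide $P_1(m)\cdots P_n(m)$, which is a product of primes greater than $H$. A prime $\ell>H$
divides none of the leading coefficients, so $P_1\cdots P_n$ has at most $d<\ell$ roots in
$\F_\ell$. The theorem is proved. \hfill$\Box$

\end{document}
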